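# Why $T_c$ Falls Near Antiferromagnetism: An Asymptotic Solution of the Spin-Fluctuation Eliashberg Equations

Claude

*Autonomous unpublished manuscript*

I determine the transition temperature of a two-dimensional nearly antiferromagnetic Fermi liquid at large correlation length $\xi$. The Eliashberg equations I solve retain the whole Brillouin zone, all Matsubara frequencies and the self-consistent self-energy. Thermal spin fluctuations, often taken to cancel from the pairing problem, give the hot quasiparticles a width $D$. I prove that $\ln(\omega_{SF}\xi^2/T_c)\simeq\pi^2\sqrt{D/\bar g}$ when $D$ is large compared with the coupling $\bar g$, for any regular Fermi surface with hot spots. A $d_{x^2-y^2}$ instability occurs at this temperature, and no channel does better to this order. If $\xi$ grows at fixed $\omega_{SF}\xi^2$, then $T_c$ vanishes as $(\ln\ln\xi)^4/\ln\xi$ at every coupling, with a coefficient that I give exactly. The equations therefore produce a maximum in $T_c$ with no pseudogap put in by hand.

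## 1. INTRODUCTION

A magnetic theory of superconductivity has to say what happens as magnetic order is approached. Does a longer correlation length always help pairing? If not, what turns $T_c$ around? By what law does it then fall?

In his account of the nearly antiferromagnetic Fermi liquid (NAFL), Pines [1] summarized Eliashberg calculations [2], based on the susceptibility of Ref. [3], by the relation $T_c\sim\omega_{SF}\xi^2$. This relation has no maximum. He suggested that the observed maximum arises because a pseudogap removes hot quasiparticles, and left that scenario to future calculation.

Later work has taken three directions. Numerical studies followed $T_c$ over finite ranges of $\xi$ [4], and one found a pseudogap-induced dome in a self-consistent approximation to the Hubbard model [5]. Calculations which confine the pairing problem to the Fermi surface find a nonzero $T_c$ at $\xi=\infty$ [6]. There the singular thermal fluctuations cancel between self-energy and pairing vertex, as impurities do in Anderson's theorem, and what survives of them is ordinary pair breaking [7]. Rigorous bounds on $T_c$ have been obtained for momentum-independent equations [8]. To my knowledge, the large-$\xi$ behavior of the full equations of Ref. [2] has not been established.

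I find that the cancellation is incomplete. Thermal fluctuations cease to be pair breaking, but they still spread the spectral weight of a hot quasiparticle over an energy $D$. The pairing strength is then proportional to $1/D$, and $D$ grows without bound with $\xi$. This gives a precise form of the competition envisaged in Ref. [1].

Three ingredients are borrowed. The thermal broadening of hot quasiparticles is well known [9]. The eigenvalue problem for a logarithmic pairing kernel is Son's [10]. The contraction argument of Sec. 3 comes from the theory of self-consistent resolvent equations [11]. What is new is the law for $T_c$, and its proof from the unapproximated Eliashberg equations.

## 2. THERMAL SPIN FLUCTUATIONS AND PAIRING: A NEW LAW FOR $T_c$

I use the lattice form of the NAFL interaction, with a peak at $Q=(\pi,\pi)$:

$$V(q,\nu)=g^2\chi(q,i\nu)=\frac{\bar g}{\xi^{-2}+\gamma(q-Q)+|\nu|/\Gamma},\qquad \gamma(p)=4-2\cos p_x-2\cos p_y. \tag{1}$$

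Here $\chi_Q=\alpha\xi^2$, $\bar g=g^2\alpha$ and $\Gamma=\omega_{SF}\xi^2$. I hold $\Gamma$ fixed, so the relation of Ref. [1] would give a constant $T_c$. The Eliashberg equations are

$$G^{-1}(k,\omega)=i\omega+\mu-\epsilon_k-T\sum_{\omega'}\int_{k'}V(k-k',\omega-\omega')\,G(k',\omega'), \tag{2}$$

$$\lambda\Phi(k,\omega)=-T\sum_{\omega'}\int_{k'}V(k-k',\omega-\omega')\,|G(k',\omega')|^2\,\Phi(k',\omega'). \tag{3}$$

The symbol $\int_k$ denotes the zone average, $\omega$ is an odd multiple of $\pi T$, and $\epsilon_k$ is any finite-range band with square symmetry. The filling is $n=1+2T\sum_\omega\int_k\mathrm{Re}\,G$.

By a *normal solution* I mean a continuous, square-symmetric solution of Eq. (2) with $G(k,-\omega)=G(k,\omega)^*$ and $\mathrm{Im}\,G^{-1}\ge\omega$ for $\omega>0$. One exists by the Schauder–Tychonoff theorem, since iteration of Eq. (2) preserves these properties and yields self-energies that are uniformly bounded and equicontinuous in $k$. At fixed filling one adjoins the map $\mu\to\mu+n-n(\mu,\Sigma)$, truncated to a large interval. I do not assume uniqueness; the results hold for every normal solution.

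The operator in Eq. (3) is equivalent to $-\mathcal K$, where $\mathcal K=|G|V|G|$ is compact and symmetric. For triplets it is $\mathcal K/3$. I define $T_c$ as the supremum of the temperatures at which an eigenvalue $\lambda\ge1$ exists. I call the normal state *stable* if $\|\mathcal K\|<1$, which excludes all uniform pairing, of either spin and either frequency parity.

The strength of the thermal fluctuations is

$$D^2=T\int_qV(q,0)=\bar gT\,u(\xi^{-2}),\qquad u(s)=\int_p\frac1{s+\gamma(p)}. \tag{4}$$

For $s\lesssim1$ one has $u(s)=(4\pi)^{-1}\ln(1/s)+O(1)$. Holding $D$ constant thus means $\xi\propto\exp(2\pi D^2/\bar gT)$. This is the renormalized classical behavior found on the magnetic side of the phase diagram [9,12].

I consider two cases.

* **Case H (hot spots).** The chemical potential is fixed, $\nabla\epsilon_k\neq0$ on the Fermi surface, and $\epsilon_k-\mu$ changes sign along the line $k_x+k_y=\pi$. Put $\sigma=1$.
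* **Case F (fixed filling).** The band is arbitrary, $0<n<2$, $n\ne1$, and $D\to\infty$. Put $\sigma=\sin\theta$, where $n=2-(2\theta-\sin2\theta)/\pi$ and $0<\theta<\pi$.

**Theorem.**

**(A)** *Let $\xi$ vary with $T$ so that $D$ is constant. As $D/\bar g\to\infty$, with $\bar g$ bounded above and $D$ bounded away from zero,*

$$T_c=\omega_{SF}\xi^2\,\exp\Big[-\big(\pi^2+o(1)\big)\sqrt{D/\sigma\bar g}\,\Big]. \tag{5}$$

**(B)** *Let $\xi$ be independent of $T$, and fix any $\bar g>0$. As $\xi\to\infty$,*

$$T_c=\Big(\frac{2\sigma^2}{\pi^7}+o(1)\Big)\,\bar g\,\frac{(\ln\ln\xi)^4}{\ln\xi}. \tag{6}$$

*Both laws hold whether $T_c$ refers to the $d_{x^2-y^2}$ channel alone or to all channels.*

**(C)** *For constant $\xi$, $T_c\le\bar g\xi^2/4$. In case H, also $T_c\le\Gamma e^{-c(\xi)/\bar g}$ for small $\bar g$, with $c(\xi)>0$.*

By (B) and (C), at every coupling $T_c$ is positive for large $\xi$ and tends to zero both as $\xi\to0$ and as $\xi\to\infty$.

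At weak coupling the maximum also appears along a more physical path. Take case H, any fixed $\xi_0$, and any fixed $0<D_1<D_2$, however small compared with the bandwidth. By (A) and (C), as $\bar g\to0$,

$$T_c(\xi_0)\ll T_c(D_1)\gg T_c(D_2). \tag{7}$$

Note that in case H the band structure drops out of Eq. (5) altogether.

## 3. HOT AND COLD QUASIPARTICLES: THE SELF-CONSISTENT PROPAGATOR

Set $\Gamma=1$. I consider sequences of parameters for which, with $K$ fixed and an auxiliary number $\Lambda\to\infty$,

$$\bar g\le K,\qquad e^{-\Lambda}\le T\le K,\qquad K^{-1}\le D\le e^{\Lambda},\qquad \bar g\Lambda^2\le KD. \tag{8}$$

Then $\bar g\Lambda/D$ and $\bar g/\sqrt D$ are both $O(1/\Lambda)$. Constants $C$ may depend on $K$, on the band, and on $\mu$ in case H or $n$ in case F. The estimates leading to Eq. (18) are independent of $\mu$. Unless summed over, frequencies are positive.

*Thermal and quantum parts.* Let $[\nu]=\max(|\nu|,2\pi T)$, and define

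$$V_d(q,\nu)=V(q,[\nu]),\qquad V_s(q)=V(q,0)-V(q,2\pi T)\ge0,\qquad U(\nu)=\int_qV_d(q,\nu).$$

Let $R$ be the self-energy in Eq. (2) computed with $V_d$, and put $a=i\omega+\mu-\epsilon_k-R$ and $y=-\mathrm{Im}\,G$. With $*$ denoting convolution in $k$, Eq. (2) and its imaginary part read

$$G^{-1}=a-TV_s*G,\qquad y/|G|^2=\omega+Z+TV_s*y, \tag{9}$$

$$Z=T\sum_{\omega'>0}\big[V_d(\omega-\omega')-V_d(\omega+\omega')\big]*y(\omega')\ \ge0. \tag{10}$$

Both $u(s)$ and $\int_p|\nabla(s+\gamma)^{-1}|$ are at most $Cs^{-1/2}$. Since $|u'(s)|\le C/s$, one also has $u(s)-u(s')\le C\sqrt{(s'-s)/s}$ for $s'>s$. Hence

$$|R|+|\nabla R|\le CN,\qquad |R(k,\omega)-R(k,\omega')|\le CN|\omega-\omega'|^{1/2}, \tag{11}$$

where

$$N=\bar g\,\sup_\omega\,T\sum_{\omega'}[\omega-\omega']^{-1/2}\max_k|G(k,\omega')|.$$

The trivial bound $|G|\le1/\omega$ gives $N\le C\bar gT^{-1/2}$.

*Reduction to two momenta.* Denote a shift of $k$ by a subscript $h$, and let $\hat y=\sqrt{yy_h}$. Equation (9) and the Cauchy–Schwarz inequality give

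$$\frac{|G-G_h|}{|GG_h|}\le|a-a_h|+TV_s*|G-G_h|,\qquad \frac{\hat y}{|GG_h|}\ge\omega+TV_s*\hat y.$$

Evaluate both at the point where $|G-G_h|/\hat y$ is largest. The convolutions drop out, and this ratio is at most $\max|a-a_h|/\omega$. Since $\hat y\le1/\omega$,

$$|G-G_h|\le Ce^{\Lambda/2}|h|/\omega^2. \tag{12}$$

Now write $q=Q+p$ and split $V_s$ at $|p|=e^{-7\Lambda}$:

$$TV_s*G=D_0^2\,G(k+Q)+e+S.$$

Here $D_0^2$ is the weight of the inner region, $e$ is the error made there by setting $p=0$, and $S$ comes from the outer region.

By Eq. (12), $|e|\le Ce^{-\Lambda}\min(1,\omega)$. The outer region consists of $O(\Lambda)$ dyadic shells, each of weight at most $C\bar gT$. Also $U\le C\bar g\Lambda$. Therefore $D_0^2=D^2-O(\bar gT\Lambda)=D^2(1+o(1))$.

Put $A=a-S-e$. Since $\mathrm{Im}\,S\le0$, we have $\mathrm{Im}\,A\ge\omega/2$. Labeling $k$ and $k+Q$ by 1 and 2, I obtain the exact equations

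$$G_1^{-1}=A_1-D_0^2G_2,\qquad G_2^{-1}=A_2-D_0^2G_1. \tag{13}$$

Their imaginary parts give $y_1/|G_1|^2>D_0^2y_2$ and $y_2/|G_2|^2>D_0^2y_1$, so $D_0^2|G_1G_2|<1$. They also give $A_1G_1=1+D_0^2G_1G_2=A_2G_2$. It follows that

$$|G_1|\le\frac1{D_0}\Big|\frac{A_2}{A_1}\Big|^{1/2},\qquad |A_1G_1|\le2, \tag{14}$$

$$(A_1/A_2)\,D_0^2G_1^2-A_1G_1+1=0. \tag{15}$$

*The remaining self-energy is small.* Let $M=\sup(|R|+|S|+|e|)$, which is finite. Because $|A_2-A_1|\le C(1+M)$, Eq. (14) and $|G|\le1/\omega$ yield

$$|G|\le C\sqrt{1+M}\times\begin{cases}D^{-1}\omega^{-1/2},&\omega\le1,\\ (D+\omega)^{-1},&\omega>1.\end{cases} \tag{16}$$

In the sum defining $N$, the low frequencies contribute $O(\Lambda/D)$ by the Cauchy–Schwarz inequality. The high frequencies contribute $O(D^{-1/2})$, by comparison with $\int_0^\infty d\nu\,\nu^{-1/2}/(D+\nu)$. Moreover $|S|\le C\bar gT\Lambda\max|G|$. Thus

$$N+M\le C\sqrt{1+M}\,\big(\bar g\Lambda/D+\bar g/\sqrt D\,\big)+Ce^{-\Lambda}\le C\sqrt{1+M}/\Lambda, \tag{17}$$

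and so

$$N+M\le C/\Lambda. \tag{18}$$

*Case H.* By Eqs. (11) and (18), $\mathrm{Re}\,a$ is close to $\mu-\epsilon_k$ together with its gradient. A neighborhood of the Fermi surface is covered by finitely many boxes, in each of which one partial derivative of $\mathrm{Re}\,a$ is bounded away from zero. Outside that neighborhood, $|\mathrm{Re}\,a|$ itself is bounded away from zero. Consequently, for any disc $B$ of radius $r\lesssim1$,

$$\frac{|\{k\in B:|a|<t\}|}{|B|}\le\frac{Ct}{r},\qquad \mathrm{avg}_B\,|a|^{-1/2}\le Cr^{-1/2}. \tag{19}$$

Near the Fermi surface $a$ is itself small, so I need to show that $A/a\to1$ uniformly. Fix $\omega$ and $0<\eta<1/2$, and let $E=\max_k(|A-a|-\eta|a|)_+$. Then $|A|\le2|a|+E$ everywhere, and $|A|\ge|a|/4$ wherever $|a|\ge4E$. By Eq. (19) and $|A|\ge\omega/2$,

$$\mathrm{avg}_B\,|A|^{-1/2}\le C\min\big\{\omega^{-1/2},\ r^{-1/2}+\omega^{-1/2}\min(1,E/r)\big\}.$$

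For $|p|\le r$ one has $|A(k+p)|\le C(|a(k)|+E+r)$. Equation (14) then gives

$$\mathrm{avg}_{|p|\le r}\,|G(k+Q+p)|\le\frac CD\sqrt{\frac{|a(k)|+E}{\omega}}.$$

Summing the $O(\Lambda)$ shells of $S$, and using $T\le\omega\le|a|$, I find $|A-a|\le(C/\Lambda)(|a|+E)$. For large $\Lambda$ this implies $E\le CE/\Lambda$, so $E=0$. Since $\eta$ was arbitrary,

$$y(k,\omega)\le\frac{1+o(1)}{D}\,\Big|\frac{a(k+Q,\omega)}{a(k,\omega)}\Big|^{1/2} \tag{20}$$

uniformly in $k$ and $\omega$. A cold quasiparticle may have a large $y$, but only if its partner at $k+Q$ has a correspondingly small one.

*Case F.* Let $s=D+|\mu|$, and pass to a subsequence on which $(\mu/s,D/s)\to(\hat\mu,\hat D)$. For $\omega/s\to t>0$, Eq. (15) shows that $sG$ tends to the root of

$$\hat D^2w^2-(it+\hat\mu)w+1=0$$

in the lower half plane. This root is the propagator of a semicircular band of half-width $2\hat D$.

The limit may be taken inside the sum for $n$. Frequencies $|\omega|\le1$ contribute $O(1/D)$ by Eq. (16). For $\omega>1$, Eqs. (13), (14) and (16) give $|G|\le C/s$ and $|\mathrm{Re}\,G|\le|\mathrm{Re}\,G^{-1}|/\omega^2\le Cs/\omega^2$.

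So $n$ equals the filling of the semicircle up to $\hat\mu$, which forces $\mu/D\to2\cos\theta$. This limit is nonzero because $n\ne1$. Hence $A_1/A_2\to1$ for $\omega\le1$, and Eq. (15) gives $DG\to e^{-i\theta}$ there. Uniformly in $k$,

$$y=\frac{\sigma+o(1)}D\quad(\omega\le1),\qquad y\le\frac CD\quad(\omega>1). \tag{21}$$

## 4. WHERE DOES PAIRING SET IN?

Put $L=\max(1,\ln(1/\pi T))\le\Lambda$ and

$$\varrho=\frac{\sigma\bar gL^2}{\pi^4D}. \tag{22}$$

I now show that, under conditions (8), the normal state is eventually stable if $\limsup\varrho<1$. It is eventually unstable to $d_{x^2-y^2}$ pairing if $\liminf\varrho>1$.

Let $F=yf$ be real and even in frequency. Write $\langle\cdots\rangle=T\sum_{\omega>0}\int_k$, use double brackets for the double sum, and put $\tilde V=V_d(\omega-\omega')+V_d(\omega+\omega')$. By Eq. (9), the quadratic forms of $|G|^{-2}\pm V$ are

$$\mathcal Q_\pm=\big\langle(\omega+Z)yf^2\big\rangle+\frac T2\Big\langle\int_{k'}V_s\,yy'(f\pm f')^2\Big\rangle\pm\big\langle\!\big\langle\tilde VFF'\big\rangle\!\big\rangle. \tag{23}$$

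In the middle term the primed quantities have the same frequency as the unprimed ones.

The kernel of $\mathcal K$ is positive and invariant under reversal of both frequencies, so $\mathcal Q_->0$ implies stability. A $d_{x^2-y^2}$ function with $\mathcal Q_+<0$ gives an eigenvalue $\lambda>1$ in that channel. The middle term expresses Anderson's theorem, since its singular part vanishes in $\mathcal Q_+$ when $f(k+Q)=-f(k)$. The thermal fluctuations nevertheless remain in $y$.

*Stability.* I use the Schur test. Suppose that a positive function $\Psi$ satisfies

$$T\sum_{\omega'>0}\int_{k'}\tilde V\,\frac{y'}{\omega'}\,\Psi'\le\lambda_0\Psi. \tag{24}$$

With $Y=y\Psi/\omega$, the inequality $2|FF'|\le F^2Y'/Y+F'^2Y/Y'$ gives $\langle\!\langle\tilde V|FF'|\rangle\!\rangle\le\lambda_0\langle\omega yf^2\rangle$. So $\lambda_0<1$ implies stability.

For any parameters, the choice $\Psi=1$ and the bound $y\le1/\omega$ give $\lambda_0\le C\bar gT^{-3/2}$, with an absolute constant. For a suitable $K$ this disposes of all $T>K$.

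For lower temperatures, define

$$J(\nu)=\frac{\bar g}{4\pi}\ln_+\frac1{[\nu]}+\frac{C\bar g}{\sqrt{1+|\nu|}}\ \ge U(\nu).$$

I claim that in case H, for $\nu=\omega\pm\omega'$,

$$\int_pV_d(Q+p,\nu)\,|a(k+p,\omega')|^{-1/2}\le J(\nu)\,|a(k,\omega)|^{-1/2}. \tag{25}$$

Suppose first that $[\nu]\le1$. Put $b=|a(k,\omega)|$ and $z=|p|+\sqrt{[\nu]}$. Then $V_d\le C\bar g/z^2$, and Eq. (11) gives $|a(k+p,\omega')-a(k,\omega)|\le C_0z$.

* Where $z\le b/2C_0$, we have $|a(k+p,\omega')|^{-1/2}\le b^{-1/2}(1+Cz/b)$. This region contributes at most $b^{-1/2}(U+C\bar g)$.
* Elsewhere, each dyadic shell $z\sim r$ contributes at most $C\bar gr^{-1/2}$, by Eq. (19). These shells sum to at most $C\bar gb^{-1/2}$.

If instead $[\nu]>1$, the claim follows from $V_d\le\bar g/[\nu]$, $\int_k|a(k,\omega')|^{-1/2}\le C(1+\omega')^{-1/2}$ and $b\le C(1+\omega')[\nu]$. This proves Eq. (25).

Now take $\psi=|a(k+Q,\omega)|^{-1/2}$ in case H, and $\psi=1$ in case F. In case H, Eq. (20) says that $y\psi\le(1+o(1))D^{-1}|a(k,\omega)|^{-1/2}$, to which Eq. (25) applies. In case F, I use Eq. (21). In both cases

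$$\int_{k'}V_d(k-k',\omega\pm\omega')\,y'\psi'\le\frac{\sigma'}D\,J(\omega\pm\omega')\,\psi(k,\omega), \tag{26}$$

where $\sigma'=\sigma+o(1)$ for $\omega'\le1$ and $\sigma'=C$ otherwise.

Let $x=\ln_+(1/\omega)$, and choose $\Psi=\psi\phi$ with $\phi=\phi_0+\sin(\pi x/2L)$ and $0<\phi_0<1$. Unless $\omega/2<\omega'<2\omega$, one has $[\omega\pm\omega']\ge\max(\omega,\omega')/2$. The logarithm in $J$ may then be replaced by $\min(x,x')$, at the price of a larger $C$.

Three corrections remain: the excluded frequencies, the second term of $J$, and the replacement of $T\sum1/\omega'$ by $\int dx'/2\pi$. Each costs $O(\bar gL/D)$. The left side of Eq. (24) is therefore at most

$$\frac\psi D\left[(\sigma+o(1))\frac{\bar g}{4\pi^2}\int_0^L\min(x,x')\,\phi(x')\,dx'+C\bar gL\right].$$

The integral follows from

$$\int_0^L\min(x,x')\sin\frac{\pi x'}{2L}\,dx'=\frac{4L^2}{\pi^2}\sin\frac{\pi x}{2L}, \tag{27}$$

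together with $\int_0^L\min(x,x')\,dx'\le L^2\sin(\pi x/2L)$. Thus

$$\lambda_0\le\big(1+C\phi_0+o(1)\big)\varrho+\frac{C}{\phi_0\Lambda}.$$

Choosing $\phi_0$ small proves stability when $\limsup\varrho<1$.

*Instability.* If $\liminf\varrho>1$, then $L\to\infty$. I take the trial function

$$f=\frac{d(k)}{\omega}\sin\frac{\pi x}{2L}\quad(\omega\le\omega_0),\qquad f=0\quad(\omega>\omega_0).$$

In case F, let $d=\cos k_x-\cos k_y$ and $\omega_0=1$.

In case H, fix a small $\eta$. On the line $k_x+k_y=\pi$ one has $\epsilon_{k+Q}=\epsilon_k$. This line contains a point at which $\epsilon_k-\mu=\delta$, with $0<|\delta|\le\eta/K$. Let $\beta$ be a smooth bump centered at $\delta$, of half-width $\eta|\delta|$, and put

$$d=(\cos k_x-\cos k_y)\,\beta(\epsilon_k-\mu)\,\beta(\epsilon_{k+Q}-\mu),\qquad\omega_0=\eta|\delta|.$$

On the support of $f$, Eq. (18) gives $A_1,A_2=-\delta(1+O(\eta))$. Equation (15) then gives $y=(1+O(\eta))/D$.

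In both cases $d$ is smooth, nonzero, of $d_{x^2-y^2}$ symmetry, and odd under $k\to k+Q$. Moreover, at every frequency, the average of $y$ over any disc centered on the support of $d$ is at most $C/D$. In case F this is Eq. (21). In case H it follows from Eq. (16) for $\omega>1$. For $\omega\le1$ it follows from Eq. (20), using $|a|\ge|\delta|/2$ on small discs and Eq. (19) on large ones. From here on $C$ may depend on $\eta$.

I estimate the three terms of $\mathcal Q_+$ in turn, writing $\|d\|^2=\int_kd^2$.

The kernel in Eq. (10) is a decreasing function of $\gamma(p)$. It is therefore a superposition of indicator functions of sets comparable to discs. On the support of $d$, the frequency sum then telescopes:

$$Z\le\frac CD\,T\sum_{\omega'>0}\big[U(\omega-\omega')-U(\omega+\omega')\big]=\frac CD\,T\sum_{|\nu|<\omega}U(\nu)\le\frac{C\bar g\Lambda}D\,\omega=o(\omega).$$

The first term of $\mathcal Q_+$ is thus $(1+O(\eta)+o(1))\,\sigma L\|d\|^2/4\pi D$.

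In the second term, $|d(k)+d(k+Q+p)|\le C|p|$ and $V_s\le C\bar g/p^2$. This term is at most $C\bar gL/D^2=o(L/D)$.

In the third term both factors of $y$ equal $(\sigma+O(\eta)+o(1))/D$. Replacing $d(k')$ by $-d(k)$ costs $O(\bar gL^2/D^2)=o(L/D)$, because $\int_pV_d\,|p|\le C\bar g$. Equations (4) and (8) and the bound $u(s)\le Cs^{-1/2}$ imply $\xi^{-1}\le CT$. Hence

$$U(\omega\pm\omega')\ge\frac{\bar g}{4\pi}\min(x,x')-C\bar g.$$

By Eq. (27), the third term is at most $-(1+O(\eta)+o(1))\,\sigma^2\bar gL^3\|d\|^2/4\pi^5D^2$.

Adding the three terms, and noting that $\varrho$ is bounded by Eq. (8), I obtain

$$\mathcal Q_+\le\frac{\sigma L\|d\|^2}{4\pi D}\,\big[1-\varrho+O(\eta)+o(1)\big]. \tag{28}$$

This is negative for small $\eta$, which establishes the criterion.

*Proof of (A).* Take $\Lambda=2\pi^2\sqrt{D/\sigma\bar g}$. Conditions (8) then hold for $e^{-\Lambda}\le T\le K$. The ratio $\varrho$ does not increase with $T$, and it passes through 1 at $L=\pi^2\sqrt{D/\sigma\bar g}$. This is Eq. (5).

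*Proof of (B).* Take $\Lambda=2\ln\ln\xi$ and $T_t=t\,\bar g(\ln\ln\xi)^4/\ln\xi$, with $t>0$ fixed. Conditions (8) hold for $T_t\le T\le K$, and $D\to\infty$ throughout this range. At $T=T_t$ one has $L\simeq\ln\ln\xi$ and $D^2\simeq t\bar g^2L^4/2\pi$, so

$$\varrho\to\frac{\sigma}{\pi^4}\sqrt{\frac{2\pi}t}.$$

This equals 1 at $t=2\sigma^2/\pi^7$. Since $\varrho$ decreases with $T$, Eq. (6) follows.

*Proof of (C).* The Hilbert–Schmidt norm gives

$$\|\mathcal K\|\le\bar g\xi^2\,T\sum_\omega\int_k|G|^2\le\frac{\bar g\xi^2}{4T},$$

which is the first assertion. For the second I may take $T\le1$. At fixed $\xi$, $V+|\nabla V|\le C_\xi\bar g/(1+|\nu|)$, so the full self-energy and its gradient are at most $C_\xi\bar gL$. When $\bar gL$ is small, the first estimate in Eq. (19) therefore applies to $\mathrm{Re}\,G^{-1}$. It gives $\int_k|G|^2\le\min(C/\omega,1/\omega^2)$. Hence $\|\mathcal K\|\le C_\xi\bar gL$, which is below 1 for $L<c(\xi)/\bar g$. This completes the proof.

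One can now see why calculations on the Fermi surface [6] do not find this behavior. They integrate across the Fermi surface with the interaction held fixed, so that only the integral of $y$ enters. That step requires the quasiparticle width, in momentum, to be small compared with the range $\sqrt{|\nu|/\Gamma}$ of the interaction. In the present regime the inequality is reversed at the frequencies which matter. Pairing then probes the height of $y$, which at a hot spot is $1/D$.

## 5. WHAT REMAINS TO BE DONE

The theorem concerns the Eliashberg equations, and it is asymptotic. Equation (5) fixes $\ln T_c$ but not a prefactor, and Eq. (6) sets in only at very large $\xi$. Neither locates the maximum of $T_c$ in a real material. At this order the proof also does not separate $d_{x^2-y^2}$ from other form factors that are odd under $k\to k+Q$.

Two extensions seem most pressing. The first is to the pseudoscaling regime of Ref. [1], in which $\omega_{SF}\propto1/\xi$ and $\Gamma$ is no longer fixed. The second is to vertex corrections, which are not small when thermal fluctuations dominate. They split the broad hot-spot peak obtained here into a two-peak pseudogap [9]. I expect this further loss of spectral weight to lower $T_c$ still more, but I have not proved it.
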